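\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{nonum}{Theorem}
\newtheorem*{thmRange}{Theorem \ref{thm.range}}
\newtheorem*{corLeast}{Corollary \ref{cor.least}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\opL}{\mathsf{L}}
\newcommand{\opR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\Aut}{Aut}
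\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Counting Self-Inverses in Rauzy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of J.~Fickenscher, each Rauzy Class has at least one self-inverse element. We determine how many it has. For every Rauzy Class we give an exact formula for the number of self-inverses with a prescribed number of transpositions, and we show that the numbers of transpositions that occur form an explicit interval. We also prove an asymptotic formula that is uniform over all non-hyperelliptic classes without removable singularities. As a corollary, the least number of self-inverses in a non-hyperelliptic class of genus $g$ is asymptotic to $2^{g-2}(g-1)!$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The induction of Rauzy \cite{R} on interval exchange transformations divides the irreducible permutations into \term{Rauzy Classes}. Through the suspensions of Veech \cite{V}, each class $\RC$ acquires a genus $g$ and a \term{signature} $\sigma=(\ell_1,\dots,\ell_s)$, which lists the degrees of its singularities, starting with the marked one. The classes were classified by Kontsevich and Zorich \cite{KZ} and Boissy \cite{B}, and their cardinalities were found by Delecroix \cite{D}. We recall what we need in Sections \ref{sec.RC}--\ref{sec.spin}.

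Fickenscher \cite{F1,F2} proved that every Rauzy Class contains a permutation with $\pi=\pi^{-1}$. He builds one from blocks. His block-constructed permutations have exactly $g$ transpositions, and he observes that no self-inverse has fewer. This leaves two questions:
\begin{enumerate}
\item How many self-inverses does a Rauzy Class contain?
\item Which cycle types do they have?
\end{enumerate}
We know of no earlier answer to either. Here we answer both for every Rauzy Class of true permutations. Generalized permutations, which are also treated in \cite{F1}, are not considered.

Let $N(\RC)$ be the number of self-inverses in $\RC$, and let $N_t(\RC)$ be the number of those with exactly $t$ transpositions. In Section \ref{chap.diagram} we attach to each self-inverse a \term{diagram}, a union of paths and cycles that displays its singularities. The number of self-inverses with a given diagram turns out to be a simple product, and so does the difference between the numbers of even and of odd spin parity (Theorem \ref{thm.product}). Our main result, Theorem \ref{thm.main}, expresses every $N_t(\RC)$ as a finite alternating sum of products of these numbers, with an explicit binomial term for the hyperelliptic classes. For instance, the class of $\HH^{odd}(2g-2)$ has $4$, $19$, $157$ and $1538$ self-inverses for $g=3,4,5,6$.

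Section \ref{chap.range} answers the second question. Throughout, we write
$$ n_k=\#\{i\geq 2:\ell_i=k\},\qquad \nu=\sum_{k\geq0}\lfloor n_k/2\rfloor .$$

\begin{thmRange}
A Rauzy Class of genus $g$ contains a self-inverse with exactly $t$ transpositions if and only if $g\leq t\leq g+\nu$.
\end{thmRange}

\noindent The case $t=g$ gives Fickenscher's theorem, which our proof does not use. In Section \ref{chap.growth} we find $N_t(\RC)$ up to a factor $1+O(1/g)$, as a sum of positive terms (Theorem \ref{thm.growth}). A hyperelliptic class without removable singularities has a single self-inverse. For the non-hyperelliptic classes we obtain a lower bound that is asymptotically optimal.

\begin{corLeast}
The minimum of $N(\RC)$ over all non-hyperelliptic Rauzy Classes of genus $g\geq3$ is $2^{g-2}(g-1)!\,(1+O(1/g))$.
\end{corLeast}

The plan of our count is that of Delecroix \cite{D}: count reducible permutations too, keep track of the difference between the parities, and remove concatenations and hyperelliptic classes at the end. The two steps particular to self-inverses are Lemma \ref{lem.clifford}, which writes the spin parity as the sign of a determinant, and Lemma \ref{lem.sums}. Clifford algebras were used to compute parities of branched covers by Eskin, Okounkov and Pandharipande \cite{EOP}, and the averaging in Lemma \ref{lem.sums} is an elementary form of the use of hook characters to count long cycles, as in \cite{S}. The pairing of singularities by a self-inverse appears in \cite[Section 3.1]{F1}.

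\subsection{Rauzy Classes and Suspensions}\label{sec.RC}

We display $\pi\in\perm_d$ by a top row $1,\dots,d$ and a bottom row $\pi^{-1}(1),\dots,\pi^{-1}(d)$, or by the bottom row alone. It is \term{irreducible} if it preserves no set $\{1,\dots,k\}$ with $0<k<d$, and \term{standard} if it exchanges $1$ and $d$. Every permutation is uniquely a concatenation $\pi_1\oplus\dots\oplus\pi_k$ of irreducible ones, and it is self-inverse exactly when all the $\pi_i$ are.

The Rauzy move $r_0$ takes the last letter of the bottom row and reinserts it in that row directly after the letter that ends the top row. The move $r_1$ does the same with the rows exchanged, so that $(r_\eps\pi)^{-1}=r_{1-\eps}\pi^{-1}$. The Rauzy Classes are the orbits of these moves on irreducible permutations of $d\geq2$ letters.

To suspend an irreducible $\pi$, assign to each letter a plane vector with positive first coordinate. Adding the vectors in the order of the two rows gives broken lines $P_0\cdots P_d$ and $Q_0\cdots Q_d$ with $P_0=Q_0$ and $P_d=Q_d$. We choose the vectors so that these two points lie on the horizontal axis, with the other $P_i$ above it and the other $Q_i$ below it. Gluing the sides with equal letters gives a translation surface, whose \term{singularities} are the classes of vertices. A class that contains $\ell+1$ of the points $P_1,\dots,P_{d-1}$ has \term{degree} $\ell$, and it is \term{removable} if $\ell=0$. The class of $P_0$ is \term{marked}. In the signature $(\ell_1,\dots,\ell_s)$ the marked degree comes first and the order of the others is immaterial. We have $\sum\ell_i=2g-2$ and $d=2g+s-1$.

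\subsection{Classification of Rauzy Classes}\label{sec.classify}

After its removable singularities are forgotten, a suspension of $\pi$ lies in a connected component of a stratum of Abelian differentials. We call this the \term{underlying component} of $\pi$. When all degrees are even, $\pi$ also has a \term{spin parity} $\Phi(\pi)\in\ZZ_2$, which depends only on that component.

\begin{nonum}[Kontsevich--Zorich \cite{KZ}, Boissy \cite{B}]
Two irreducible permutations lie in the same Rauzy Class if and only if they have the same signature and the same underlying component.

For $g\geq2$, each of $\HH(2g-2)$ and $\HH(g-1,g-1)$ has one hyperelliptic component, and the other strata have none. If its degrees are even, this component has parity $\lfloor (g+1)/2\rfloor$. If $g=2$, it is the whole stratum. A stratum with an odd degree has at most one non-hyperelliptic component. A stratum with even degrees has at most one of each parity, and in genus $3$ only the odd one.
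\end{nonum}

We call a class \term{hyperelliptic} if $g\geq2$ and its underlying component is hyperelliptic. Those without removable singularities are the classes of $\pi_{(D)}=(D,\dots,2,1)$, where $D=2g$ for $\HH(2g-2)$ and $D=2g+1$ for $\HH(g-1,g-1)$. Rauzy \cite{R} showed that $\pi_{(D)}$ is the only standard element of its class, and that each element equals $r_{\eps_k}\cdots r_{\eps_1}\pi_{(D)}$ for exactly one word of length $k\leq D-2$ (see also \cite[Section 2.1]{AMY} and \cite[Section 3]{D}). Inversion replaces each $\eps_i$ by $1-\eps_i$. Hence \emph{$\pi_{(D)}$ is the only self-inverse in its class}.

\subsection{Spin Parity}\label{sec.spin}

For any $\pi\in\perm_d$, let
$$ G(\pi)=\sum_{S\subseteq\{1,\dots,d\}}(-1)^{\#S+\inv(\pi|_S)},$$
where $\inv$ counts inversions. This Gauss sum is used in \cite{DS}. Clearly $G(\pi\oplus\pi')=G(\pi)G(\pi')$.

Suppose that $\pi$ is irreducible with even degrees. The letters give loops that span the homology of a suspension over $\ZZ_2$, and two of them meet exactly when their letters form an inversion. The parity $\Phi(\pi)$ is the Arf invariant of the quadratic form that refines the intersection form and equals $1$ on each loop \cite[Appendix C]{Z}. Therefore
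\begin{equation}\label{eq.gauss}
G(\pi)=(-1)^{\Phi(\pi)}\,2^{d-g}.
\end{equation}

\section{Self-Inverses with a Given Diagram}\label{chap.diagram}

In this section permutations may be reducible. We define diagrams and state the product formulas in Section \ref{sec.diagrams}, and we prove the formulas in Sections \ref{sec.det} and \ref{sec.average}.

\subsection{Diagrams}\label{sec.diagrams}

\begin{defn}
A \term{diagram} $\Gamma$ consists of a set $X$ of $d+1$ vertices, two distinct \term{roots} $p,q\in X$, an involution $a$ of $X\setminus\{p\}$ and an involution $b$ of $X\setminus\{q\}$, where $a$ and $b$ have the same number $t$ of transpositions. We put $f=d-2t$. Isomorphisms of diagrams respect each of $p,q,a,b$. The diagram of a self-inverse $\pi\in\perm_d$ is
$$\Gamma(\pi):\quad X=\{0,\dots,d\},\quad p=0,\quad q=d,\quad a(i)=\pi(i),\quad b(i)=\pi(i+1)-1 .$$
\end{defn}

We draw the transpositions of $a$ and $b$ as $a$-edges and $b$-edges. The components of $\Gamma$ are then paths and cycles along which the two kinds of edges alternate. A path may be a single vertex and a cycle may be a double edge. Length always means number of edges. There are $\#X-2t=f+1$ paths, and each root is an end of one. Let $j$ be the number of cycles.

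The \term{degree} of a path is its length minus the number of roots on it. A cycle of length $2k+2$ carries two degrees, both equal to $k$. The signature $\sigma(\Gamma)$ lists all these degrees, starting with that of the path of $p$, and $\Gamma$ is \term{even} if all of them are even. Their sum is $2t-2j-2$. If we call the sum $2g-2$, then
\begin{equation}\label{eq.tgj}
t=g+j .
\end{equation}

\begin{lem}\label{lem.signature}
An irreducible self-inverse $\pi$ on $d\geq2$ letters has signature $\sigma(\Gamma(\pi))$.
\end{lem}

\begin{proof}
The gluing identifies $P_x$ with $Q_{a(x)}$ and with $Q_{b(x)}$, whenever these are defined. An end $x$ of a path is a root or is fixed by $a$ or $b$, so $P_x$ is identified with $Q_x$. Hence all the $P_y$ and $Q_y$ with $y$ on that path form one singularity, whose degree is one less than the number of non-root vertices of the path. A cycle of length $2k+2$ is bipartite, so it gives two singularities, each containing $k+1$ of the $P_y$.
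\end{proof}

The \term{closure} $\bar\Gamma$ is obtained by identifying $p$ with $q$. Both $a$ and $b$ are then involutions of the whole vertex set $\bar X$, and there are $f$ paths. Let $\bar\jmath\in\{j,j+1\}$ be the number of cycles of $\bar\Gamma$. Let $h$ be the number of its paths of positive length, and $h'$ the number of its paths of length $\equiv2\pmod 4$. Define
$$ \mu=(f-1)!\,h,\quad \mu'=2\,(f-1)!\,h'\quad\text{if }f>0,\qquad\qquad \mu=\mu'=1\quad\text{if }f=0,$$
and let $\Delta=2^{\bar\jmath}$ if every cycle of $\bar\Gamma$ has length $\equiv2\pmod4$, and $\Delta=0$ otherwise.

\begin{thm}\label{thm.product}
Let $A(\Gamma)$ be the number of self-inverses $\pi$ with $\Gamma(\pi)\cong\Gamma$, and let $B(\Gamma)$ be the sum of $\sgn G(\pi)$ over them. If $t\geq1$, then
$$ A(\Gamma)=\frac{2^{t-1}(t-1)!\,\mu}{\#\Aut\Gamma},\qquad
B(\Gamma)=\begin{cases}-\dfrac{(t-1)!\,\mu'\Delta}{2\,\#\Aut\Gamma}&\text{if $\Gamma$ is even},\\[1ex] 0&\text{otherwise.}\end{cases}$$
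If $t=0$, then $A(\Gamma)=1$ and $B(\Gamma)=0$.
\end{thm}

The case $t=0$ concerns only the identity and is clear, so we assume $t\geq1$. The group $\Aut\Gamma$ is easy to read off. It fixes the paths with roots and permutes isomorphic components among the rest. A rootless path has one automorphism if its length is even and two if it is odd, and a cycle has as many automorphisms as edges.

\subsection{Spin Parity as a Determinant}\label{sec.det}

Let $(e_x)$ be the standard basis of $\RR^X$. Number and orient the edges of each kind, and write $\alpha_1,\dots,\alpha_t$ and $\beta_1,\dots,\beta_t$ for the vectors $e_x-e_y$ of the $a$-edges and the $b$-edges. Let $\alpha$ and $\beta$ be the matrices with these columns, and put
$$ M=\beta\tr\alpha,\qquad \hat M=\begin{pmatrix}M&\beta\tr e_p\\ e_q\tr\alpha&0\end{pmatrix},\qquad \bar M=M+(\beta\tr e_p)(e_q\tr\alpha).$$
The $\alpha_k$ vanish at $p$ and the $\beta_k$ vanish at $q$, so $\bar M$ is the matrix $\beta\tr\alpha$ computed in $\RR^{\bar X}$.

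\begin{lem}\label{lem.blocks}
We have $\det\hat M\neq0$ if and only if $\Gamma$ is even. If all paths of $\bar\Gamma$ have even length, then $|\det\bar M|=\Delta$. If $\Gamma$ is even, then all paths of $\bar\Gamma$ have even length and $\det\bar M\cdot\det\hat M\leq0$.
\end{lem}

\begin{proof}
After reordering rows and columns, each matrix splits into blocks indexed by the components of $\Gamma$ or $\bar\Gamma$. Along a path, the edges (together with the roots, in the case of $\hat M$) index rows and columns alternately. An entry is $\pm1$ for neighbors and $0$ otherwise. So the block is square exactly when the number of these indices is even, and it is then triangular with determinant $\pm1$. With suitable orientations, a cycle of length $2k$ gives the block $-(I+Z)$, where $Z$ is a cyclic permutation matrix of size $k$. Its determinant is $\pm2$ for odd $k$ and $0$ for even $k$. This proves the first two claims.

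Let $\Gamma$ be even, and note that $\det\bar M=\det M-\det\hat M$. If $p$ and $q$ lie on different paths, both paths have odd length. They merge into a path of even length in $\bar\Gamma$, and $\det M=0$. If $p$ and $q$ lie on the same path, it closes up to a cycle, and $|\det M|=|\det\hat M|=2^j$. In both cases the last claim follows.
\end{proof}

In $\Gamma(\pi)$ we use the \term{matched numbering}: if the $k$th transposition of $\pi$ is $\{i,i'\}$, then $\alpha_k=e_i-e_{i'}$ and $\beta_k=e_{i-1}-e_{i'-1}$.

\begin{lem}\label{lem.clifford}
With the matched numbering, $G(\pi)=(-1)^t\,2^{d-t}\det\hat M$.
\end{lem}

\begin{proof}
We work in the real Clifford algebra in which $e_0,\dots,e_d$ anticommute and have square $1$. The scalar part $\langle\cdot\rangle$ satisfies $\langle xy\rangle=\langle yx\rangle$. The elements $\xi_i=e_0e_i$, $1\leq i\leq d$, anticommute and have square $-1$. Put $\alpha_0=e_0$, $\beta_0=e_d$ and
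$$ z=(1+\xi_1)\cdots(1+\xi_d),\qquad w=\alpha_0\alpha_1\cdots\alpha_t .$$
We compute $\langle z^{-1}wzw^{-1}\rangle$ in two ways.

Conjugation by $\alpha_k$ acts on vectors as minus the reflection along $\alpha_k$. Hence $w\xi_iw^{-1}=-\xi_{\pi(i)}$, and
$$\langle z^{-1}wzw^{-1}\rangle=2^{-d}\big\langle(1-\xi_d)\cdots(1-\xi_1)(1-\xi_{\pi(1)})\cdots(1-\xi_{\pi(d)})\big\rangle=2^{-d}G(\pi).$$
Indeed, a term of the expansion has a scalar part only if it takes the same set of $\xi_i$ from both halves, and it then equals the corresponding term of $G(\pi)$.

Conjugation by $1+\xi_i$ sends $e_0$ to $-e_i$ and $e_i$ to $e_0$, and fixes the other generators. So conjugation by $z$ sends $e_0$ to $-e_d$, $e_1$ to $e_0$, and $e_i$ to $-e_{i-1}$ for $i\geq2$. Thus $z\alpha_kz^{-1}=-\theta\beta_k$ for $0\leq k\leq t$, where $\theta$ is the reflection along $e_0$. For two orthogonal families of vectors, products are exterior products, so $\langle y_t\cdots y_0\,x_0\cdots x_t\rangle=\det(y_k\cdot x_l)$. Since $w^{-1}=2^{-t}\alpha_t\cdots\alpha_0$, we get
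$$\langle z^{-1}wzw^{-1}\rangle=\langle (zw^{-1}z^{-1})\,w\rangle=2^{-t}\det(-\beta_k\cdot\theta\alpha_l)_{0\leq k,l\leq t}.$$
As $\theta$ negates $\alpha_0$ and fixes the other $\alpha_l$, the last determinant is $(-1)^t\det\hat M$.
\end{proof}

\subsection{Proof of the Product Formulas}\label{sec.average}

Fix $\Gamma$, and consider the bijections $c:X\setminus\{q\}\to X\setminus\{p\}$ with $cb=ac$. Let $C$ be the matrix with $Ce_x=e_{c(x)}$ and $Ce_q=0$. Such a $c$ is specified by a permutation $\rho\in\perm_t$ and signs $\eta_k=\pm1$ with $C\beta_k=\eta_k\alpha_{\rho(k)}$, together with a bijection $\varphi$ from the fixed points of $b$ to those of $a$. So there are $2^tt!f!$ of them. Put $\eps(c)=\sgn(\rho)\,\eta_1\cdots\eta_t$.

We call $c$ \term{linear} if it has no periodic point, that is, if $p,c(p),\dots,c^d(p)=q$ lists all of $X$. The determinant $\det(I-C)$ is $1$ if $c$ is linear and $0$ otherwise. For linear $c$, the numbering $c^i(p)\mapsto i$ identifies $\Gamma$ with the diagram of a self-inverse $\pi$. Each $\pi$ with $\Gamma(\pi)\cong\Gamma$ arises from exactly $\#\Aut\Gamma$ linear maps, one for each isomorphism. Passing to the matched numbering multiplies $\det M$ and $\det\hat M$ by $\eps(c)$. By Lemma \ref{lem.clifford},
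\begin{equation}\label{eq.sign}
\sgn G(\pi)=(-1)^t\,\eps(c)\,\sgn\det\hat M .
\end{equation}

\begin{lem}\label{lem.sums}
There are $2^{t-1}(t-1)!\,\mu$ linear maps $c$. If all paths of $\bar\Gamma$ have even length, then
$$\sum_{c\ \mathrm{linear}}\eps(c)=\tfrac12(-1)^t\,(t-1)!\,\mu'\det\bar M .$$
\end{lem}

\begin{proof}
We use the following identity for a square matrix $L$ and vectors $x_k,y_k$:
\begin{equation}\label{eq.average}
\frac1{n!}\sum_{\rho\in\perm_n}\det\Big(L-\sum_kx_{\rho(k)}y_k\tr\Big)=\det\Big(L-\frac1n\Big(\sum_kx_k\Big)\Big(\sum_ky_k\Big)\tr\Big).
\end{equation}
To see it, expand the left determinant in the rank one terms. The part that involves a given set of them is alternating in their $x$'s, so it averages to zero if the set has two or more elements. The remaining parts give the right side.

Let $\alpha_k^+$ and $\beta_k^+$ be the vectors $e_x+e_y$ of the edges. Then
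$$ I-C=L-\tfrac12\sum_k\eta_k\alpha_{\rho(k)}\beta_k\tr,\qquad L=I-\tfrac12\sum_k\alpha^+_{\rho(k)}(\beta_k^+)\tr-\sum_{b(y)=y}e_{\varphi(y)}e_y\tr .$$
The determinant of $I-C$ is affine in each $\eta_k$. Its constant term is $\det L$, and the coefficient of $\eta_1\cdots\eta_t$ is $2^{-t}\sgn(\rho)\det\left(\begin{smallmatrix}L&\alpha\\ \beta\tr&0\end{smallmatrix}\right)$. We sum over $\eta$, and then apply \eqref{eq.average} to $\rho$ and to $\varphi$. This gives
\begin{equation}\label{eq.twosums}
\sum_c\det(I-C)=2^tt!f!\,\det L_0,\qquad
\sum_c\eps(c)\det(I-C)=t!f!\,\det\begin{pmatrix}L_0&\alpha\\ \beta\tr&0\end{pmatrix},
\end{equation}
where
$$L_0=I-\frac{u_au_b\tr}{2t}-\frac{v_av_b\tr}{f}.$$
Here $u_a,u_b$ are the indicator vectors of the points moved by $a$ and $b$, and $v_a,v_b$ are those of their fixed points.

Assume first that $f>0$. By Schur complements, the last determinant in \eqref{eq.twosums} is $\det K/(2tf)$, where
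$$K=\operatorname{diag}(0,\dots,0,2t,f)-(\beta\ \ u_b\ \ v_b)\tr(\alpha\ \ u_a\ \ v_a).$$
Add the last row of $K$ to the row before it, and do the same with the columns. We have $u_a+v_a=\mathbf 1-e_p$ and $u_b+v_b=\mathbf1-e_q$, and the all-ones vector $\mathbf 1$ is orthogonal to every $\alpha_k$ and $\beta_k$. So row $t+1$ becomes $(e_q\tr\alpha,\,1,\,e_q\tr v_a)$, and column $t+1$ has the entries $\beta\tr e_p$, $1$, $v_b\tr e_p$. Eliminating with the entry $1$ turns every inner product into the inner product of $\RR^{\bar X}$. There $f-v_b\tr v_a=h$, because the common fixed points are the paths of length zero. Hence
$$\det K=\det\bar K,\qquad \bar K=\begin{pmatrix}-\bar M&-\beta\tr v_a\\ -v_b\tr\alpha&h\end{pmatrix}.$$
The same calculation without $\alpha$ and $\beta$ gives $\det L_0=h/(2tf)$, which proves the first claim.

Now let all paths of $\bar\Gamma$ have even length. If $\bar M$ is singular, it has a kernel vector supported on the edges of a cycle. This vector is also killed by $v_b\tr\alpha$, so $\det\bar K=0$. Otherwise
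$$\det\bar K=(-1)^t\det\bar M\cdot(h+v_b\tr y),\qquad y=\alpha\bar M^{-1}\beta\tr v_a .$$
The vector $y$ is determined by the conditions that $a$ negates $y$ and $b$ fixes $y-v_a$. It vanishes on cycles and on isolated vertices. Along a path of length $2r>0$, read from the end fixed by $a$, its values are $0,-1,1,1,-1,-1,\dots$. Its value at the other end, which is fixed by $b$, is therefore $(-1)^{r-1}$. Thus $h+v_b\tr y=2h'$, and the second claim follows from \eqref{eq.twosums}.

If $f=0$, we omit $v_a$ and $v_b$ throughout. The two determinants in \eqref{eq.twosums} are then $1/(2t)$ and $\det(-\bar M)/(2t)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.product}]
Divide the two counts of Lemma \ref{lem.sums} by $\#\Aut\Gamma$, and use \eqref{eq.sign} and Lemma \ref{lem.blocks}.
\end{proof}

\subsection{Diagrams with a Given Signature}

Let $\sigma$ be a signature of genus $g$ on $d=2g+s-1$ letters, and let $\DD_t(\sigma)$ be the set of isomorphism classes of diagrams with signature $\sigma$ and $t$ transpositions. For $g\leq t\leq g+\nu$ and $f=d-2t$, define
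\begin{equation}\label{eq.W}
W_t(\sigma)=2^{t-1}(t-1)!\,(f+1)!\sum_{(j_k)}\ \omega(m)\prod_k\frac1{(2k+2)^{j_k}\,j_k!\,(n_k-2j_k)!}.
\end{equation}
The sum runs over the integers $0\leq j_k\leq n_k/2$ with $\sum j_k=t-g$, and
$$m=\sum_{k\ \mathrm{odd}}(n_k-2j_k),\qquad \omega(m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}.$$

\begin{lem}\label{lem.mass}
For each such $(j_k)$ there is a diagram in $\DD_t(\sigma)$ with $j_k$ cycles of degree $k$ for all $k$. If $f>0$, it can be chosen with its roots on different paths. Moreover,
$$\sum_{\Gamma\in\DD_t(\sigma)}\frac{2^{t-1}(t-1)!\,f!}{\#\Aut\Gamma}=W_t(\sigma).$$
\end{lem}

\begin{proof}
Fix $(j_k)$. The cycles contribute the factors $(2k+2)^{j_k}j_k!$ to $\#\Aut\Gamma$. We label the $f$ paths that avoid $p$, and compensate by dividing by $\prod(n_k-2j_k)!$. It remains to choose the path of $q$ and the kinds of the edges, in such a way that the total \emph{excess} of $b$-edges over $a$-edges is zero.

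A rootless path of odd degree has two forms, with excess $1$ and $-1$, and each has two automorphisms. So it counts as a fair random sign. Every other path has one form and no symmetry. Its excess is $1$ if its only root is $p$ and its degree is even, $-1$ if its only root is $q$ and its degree is even, and $0$ otherwise. A path can carry both roots only if $\ell_1$ is even. Note that $m\equiv\ell_1\pmod 2$.

If $m$ is even, the probability of total excess zero is $\omega(m)$ when $q$ lies on a path of even degree, and $\omega(m-1)=\omega(m)$ when it lies on a path of odd degree. There are $f+1$ choices of that path. If $m$ is odd, then $f-m$ choices give $\omega(m)$ and $m$ choices give $\omega(m-1)=\frac{m+1}m\,\omega(m)$. All these probabilities are positive, and in both cases their sum is $(f+1)\,\omega(m)$.
\end{proof}

\section{The Number of Self-Inverses in a Rauzy Class}\label{chap.count}

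The \term{product} $\Gamma\Gamma'$ of two diagrams is formed by identifying the root $q$ of $\Gamma$ with the root $p$ of $\Gamma'$. Then $\Gamma(\pi\oplus\pi')\cong\Gamma(\pi)\Gamma(\pi')$. With $A$ and $B$ as in Theorem \ref{thm.product}, define
\begin{align*}
A^0(\Gamma)&=\sum_{k\geq1}(-1)^{k-1}\sum_{\Gamma_1\cdots\Gamma_k\cong\Gamma}A(\Gamma_1)\cdots A(\Gamma_k),\\
B^0(\Gamma)&=\sum_{k\geq1}(-1)^{k-1}\sum_{\Gamma_1\cdots\Gamma_k\cong\Gamma}B(\Gamma_1)\cdots B(\Gamma_k).
\end{align*}
The inner sums run over sequences of isomorphism classes, and only finitely many terms occur. For $g\geq2$ and $f=d-2t\geq0$, let
\begin{equation}\label{eq.H}
H_t(\sigma)=\begin{cases}
\binom{t-1}{g-1}&\text{for $\HH(2g-2)$ and $\ell_1>0$},\\[.5ex]
(2g-1)f\binom{t-1}{g-1}&\text{for $\HH(2g-2)$ and $\ell_1=0$},\\[.5ex]
f\binom{t-1}{g-1}&\text{for $\HH(g-1,g-1)$ and $\ell_1>0$},\\[.5ex]
g\binom f2\binom{t-1}{g-1}+g\binom{t-1}{g}&\text{for $\HH(g-1,g-1)$ and $\ell_1=0$},
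\end{cases}
\end{equation}
according to the stratum given by the positive entries of $\sigma$. For all other $\sigma$, let $H_t(\sigma)=0$.

\begin{thm}[Main Result]\label{thm.main}
Let $\RC$ be a Rauzy Class on $d$ letters with signature $\sigma$ and genus $g$, and let $1\leq t\leq d/2$.
\begin{enumerate}
\item If $\RC$ is hyperelliptic, then $N_t(\RC)=H_t(\sigma)$.
\item If $\RC$ is not hyperelliptic and has an odd degree, then
$$N_t(\RC)=\sum_{\Gamma\in\DD_t(\sigma)}A^0(\Gamma)-H_t(\sigma).$$
\item If $\RC$ is not hyperelliptic and has even degrees and parity $\Phi$, then
$$N_t(\RC)=\frac12\sum_{\Gamma\in\DD_t(\sigma)}\big(A^0(\Gamma)+(-1)^\Phi B^0(\Gamma)\big)-\chi\,H_t(\sigma),$$
where $\chi=1$ if $\Phi\equiv\lfloor(g+1)/2\rfloor\pmod 2$ and $\chi=0$ otherwise.
\end{enumerate}
\end{thm}

Sections \ref{sec.removable} and \ref{sec.hyp} prove the first part. The other two follow in Section \ref{sec.proof}.

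\subsection{Self-Inverses with Removable Singularities}\label{sec.removable}

\begin{lem}\label{lem.shrink}
Let $\pi$ be irreducible, and let $\pi'$ be obtained by inserting a new letter in the interior of both rows. If $\pi$ and $\pi'$ have the same positive degrees, then they have the same underlying component.
\end{lem}

\begin{proof}
Take a suspension of $\pi$ and give the new letter the vector $(\delta,0)$. For $\delta>0$ this is a suspension of $\pi'$. As $\delta$ decreases to $0$, we get a continuous path of surfaces whose zeros have constant degrees, ending at the suspension of $\pi$.
\end{proof}

We use three operations on irreducible self-inverses with $d\geq2$. An \term{inflation} replaces each letter $i$ by a block of $k_i\geq1$ consecutive letters that move together, where $k_i=k_{\pi(i)}$. It only subdivides the sides of a suspension, so it keeps the marked degree and the underlying component. Each irreducible self-inverse is, in exactly one way, an inflation of a \term{primitive} one, meaning one with $\pi(x+1)\neq\pi(x)+1$ for all $x$. Equality at $x$ means $a(x)=b(x)$, so that $x$ is isolated or lies on a double edge. Thus $\pi$ is primitive exactly when all its removable singularities come from paths with roots.

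The operation $\opL$ inserts a fixed letter just before the letter $\pi(1)$. In the diagram this splits the vertex $b(p)$, and cuts off the edge at $p$ as a path of its own. The rest of the old path loses one edge and one root, and so keeps its degree. Hence $\opL$ adds one removable singularity, which becomes the marked one. Conversely, if the path of $p$ is a single edge, then the letter $\pi(1)-1$ is fixed and can be deleted. So $\opL$ is a bijection onto the irreducible self-inverses in which the path of $p$ is a single edge.

Symmetrically, $\opR$ inserts a fixed letter just after the letter $\pi(d)$. It is a bijection onto the irreducible self-inverses in which the path of $q$ is a single edge. It adds an unmarked removable singularity and keeps the marked degree. By Lemma \ref{lem.shrink}, $\opL$ and $\opR$ keep the underlying component.

Now fix a component of genus $g\geq2$, and consider the irreducible self-inverses that have it as underlying component. Let $\EE$ be the set of those without removable singularities, and let $\EE_\ell\subseteq\EE$ be the subset with marked degree $\ell$. Let $\VV$ be the set of those whose only removable singularity comes from a path of length two joining $p$ to $q$. For a set $\mathcal S$ of self-inverses, put
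$$[\mathcal S]=\sum_{\pi\in\mathcal S}\hat T^{\,t(\pi)}\hat F^{f(\pi)},\qquad \hat T=\frac T{1-T},\quad \hat F=\frac F{1-F}.$$

\begin{prop}\label{prop.removable}
The sum of $T^{t(\pi)}F^{f(\pi)}$ over all irreducible self-inverses with this underlying component and marked degree $\ell$ is $(1+\hat F)[\EE_\ell]$ if $\ell>0$, and $(1+\hat F)(\hat F[\EE]+[\VV])$ if $\ell=0$.
\end{prop}

\begin{proof}
Consider a primitive self-inverse. If the path of $q$ is not a single edge, then only the marked singularity can be removable. The permutation then lies in exactly one of $\EE$, $\opL\EE$ and $\VV$. If the path of $q$ is a single edge, the permutation is $\opR\pi$ for a unique $\pi$. Again only the marked singularity of $\pi$ can be removable, so $\pi$ lies in one of the same three sets. Conversely, all the permutations so described are primitive. Finally, $\opL$ and $\opR$ each add one fixed letter, and summing over inflations replaces $T,F$ by $\hat T,\hat F$.
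\end{proof}

\subsection{Hyperelliptic Classes}\label{sec.hyp}

For a hyperelliptic component, $\EE=\{\pi_{(D)}\}$ by Section \ref{sec.classify}. It remains to find $\VV$, whose elements have $d=D+1$ letters. A path of length two from $p$ to $q$ means that $\pi(d)=x$ and $\pi(1)=y$ with $y=x+1$. Such a $\pi$ is always irreducible, and $2\leq x\leq d-2$ because $d>2$. So
$$\pi=\left\{\begin{matrix}1&U&x&y&V&d\\ y&U'&d&1&V'&x\end{matrix}\right\}$$
for some words $U,V,U',V'$. Apply $r_1$ until $y$ ends the top row, and then $r_0$ until $1$ ends the bottom row. The result is
$$\left\{\begin{matrix}1\ \ U\ \ x\ \ V\ \ d\ \ y\\ y\ \ V'\ x\ \ U'\ d\ \ 1\end{matrix}\right\}.$$
Its marked singularity consists of $P_0=Q_0$, $P_{d-1}$ and $Q_{d-1}$. Deleting the letter $d$ merges this removable singularity into another one, whose degree does not change. What remains is a standard permutation on $D$ letters, with the same underlying component by Lemma \ref{lem.shrink}. So $\pi\in\VV$ if and only if that permutation is $\pi_{(D)}$, that is, if and only if $U'$ and $V'$ are the reversals of $U$ and $V$.

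Each pair of lengths with $|U|+|V|=D-3$ gives one such self-inverse, and it has one fixed letter for each of $U,V$ of odd length. Therefore
$$\begin{array}{lll}
[\EE]=\hat T^g,&[\VV]=(2g-2)\hat T^g\hat F&\text{if }D=2g,\\[.5ex]
[\EE]=\hat T^g\hat F,\quad&[\VV]=(g-1)\hat T^g\hat F^2+g\hat T^{g+1}\quad&\text{if }D=2g+1.
\end{array}$$
The coefficient of $T^tF^f$ in $\hat T^{i}\hat F^k(1+\hat F)$ is $\binom{t-1}{i-1}\binom fk$. Proposition \ref{prop.removable} now gives \eqref{eq.H}, and with it the first part of Theorem \ref{thm.main}.

\subsection{The Other Classes}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, parts (2) and (3)]
We work with formal sums of isomorphism classes of diagrams. Let $\mathbf A$ be the sum of $\Gamma(\pi)$ over all self-inverses, and $\mathbf I$ the sum over the irreducible ones. Unique factorization under $\oplus$ gives $\mathbf A=\mathbf I+\mathbf I^2+\cdots$, so $\mathbf I=\mathbf A-\mathbf A^2+\cdots$. Hence $A^0(\Gamma)$ counts the irreducible self-inverses with diagram $\Gamma$. As $G$ is multiplicative, the same argument shows that $B^0(\Gamma)$ is the sum of $\sgn G$ over them.

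By Lemma \ref{lem.signature} and \eqref{eq.gauss}, the sums in (2) and (3) count the irreducible self-inverses with $t$ transpositions, signature $\sigma$ and, in (3), parity $\Phi$. By the classification, those not in $\RC$ are exactly the hyperelliptic ones among them, which part (1) counts.
\end{proof}

\begin{exam}
The only diagram with signature $(2g-2)$ is a path of length $2g$ from $p$ to $q$, and its factors are diagrams of the same kind. It has $A=2^{g-1}(g-1)!$, while $B=-(g-1)!$ for odd $g$ and $B=0$ for even $g$. We get the following numbers.
$$\begin{array}{|c|rrrrrr|}
\hline
g&1&2&3&4&5&6\\ \hline
A^0&1&1&5&33&285&3017\\
B^0&-1&-1&-3&-5&-31&-61\\ \hline
N\text{, non-hyperelliptic odd class}&&&4&19&157&1538\\
N\text{, non-hyperelliptic even class}&&&&13&127&1478\\ \hline
\end{array}$$
The four self-inverses for $\HH^{odd}(4)$ are $(6,3,2,5,4,1)$, $(3,5,1,6,2,4)$, $(4,6,5,1,3,2)$ and $(5,4,6,2,1,3)$.
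\end{exam}

\begin{exam}
The thirteen Rauzy Classes on seven letters have the following numbers of self-inverses. They add up to $71$, the number of irreducible involutions in $\perm_7$.
$$\begin{array}{|c|c||c|c|}
\hline
\text{Signature}&N&\text{Signature}&N\\ \hline
(0,0,0,0,0,0)&3&(4,0)&1\text{ (hyp.)},\ 4\text{ (odd)}\\
(2,0,0,0)&3&(0,4)&5\text{ (hyp.)},\ 8\text{ (odd)}\\
(0,2,0,0)&15&(2,2)&1\text{ (hyp.)},\ 8\text{ (odd)}\\
(1,1,0,0)&5&(3,1)&5\\
(0,1,1,0)&8&(1,3)&5\\ \hline
\end{array}$$
\end{exam}

\section{The Number of Transpositions}\label{chap.range}

\begin{thm}\label{thm.range}
A Rauzy Class of genus $g$ contains a self-inverse with exactly $t$ transpositions if and only if $g\leq t\leq g+\nu$.
\end{thm}

The alternating sums of Theorem \ref{thm.main} do not show when $N_t(\RC)$ is positive. We therefore count standard self-inverses, which are irreducible automatically.

\subsection{Standard Self-Inverses}

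\begin{lem}\label{lem.standard}
Let $\Gamma$ be a diagram whose degrees are positive, with sum $2g-2$. Exactly $2^{t-2}(t-2)!\,f!/\#\Aut\Gamma$ standard self-inverses have diagram $\Gamma$. Suppose also that $\Gamma$ is even, and that $f=0$ or the roots lie on different paths. Then each parity accounts for a fraction at least $\frac12(1-2^{2-g})$ of them.
\end{lem}

\begin{proof}
Delete $p$, $q$ and their edges, and take $a(q)$ and $b(p)$ as the new first and second roots. This gives a diagram $\Gamma^\circ$ with $t-1\geq1$ transpositions, which determines $\Gamma$ and has the same automorphisms. Deleting the letters $1$ and $d$ is a bijection $\pi\mapsto\pi^\circ$ from the standard self-inverses with diagram $\Gamma$ to all self-inverses with diagram $\Gamma^\circ$. Every path in the closure of $\Gamma^\circ$ has positive length, so $\mu(\Gamma^\circ)=f!$. Theorem \ref{thm.product} gives the first claim.

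In the matrix $\hat M$ of $\pi$, the last row and the last column each have a single nonzero entry, which comes from the transposition $\{1,d\}$. Expanding along them shows that $\det\hat M$ equals $\det M$ for $\pi^\circ$, with matched numberings. By Lemma \ref{lem.clifford}, $\sgn G(\pi)=\pm\eps(c)$ for each linear map $c$ of $\Gamma^\circ$ that gives $\pi^\circ$, with a sign independent of $c$. All paths in the closure of $\Gamma^\circ$ have even length, so Lemmas \ref{lem.blocks} and \ref{lem.sums} apply to $\Gamma^\circ$. Our assumption on the roots gives $\mu'\Delta\leq2^{j+1}f!$ for $\Gamma^\circ$. The numbers of even and odd permutations thus differ by at most $2^j(t-2)!\,f!/\#\Aut\Gamma$. By \eqref{eq.tgj}, this is a fraction $2^{2-g}$ of the total.
\end{proof}

\subsection{Proof of Theorem \ref{thm.range}}

Each cycle of the diagram accounts for two unmarked singularities of equal degree. So $0\leq j\leq\nu$, and the condition is necessary by \eqref{eq.tgj}. Conversely, let $0\leq j\leq\nu$, and choose $j$ disjoint pairs of unmarked singularities, with equal degrees in each pair. We look for a self-inverse in $\RC$ with $t=g+j$ transpositions.

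First suppose that $\RC$ has no removable singularities. If it is hyperelliptic, then $\nu=0$ and we take $\pi_{(D)}$. Otherwise $g\geq3$. Lemmas \ref{lem.mass} and \ref{lem.standard} give standard self-inverses with the right signature and $t$ transpositions, of both parities if the degrees are even. One of them lies in $\RC$, unless the only suitable one is $\pi_{(D)}$. For $g=3$ this cannot happen, since $\pi_{(D)}$ is even and $\RC$ is odd. For $g\geq4$ and the signature of $\pi_{(D)}$, the group $\Aut\Gamma$ is trivial, so there are at least $\frac38\cdot2^{g-2}(g-2)!\geq3$ suitable permutations.

Now we allow removable singularities. Enlarging both blocks of a transposition by one letter adds one transposition and two unmarked removable singularities. The operation $\opR$ adds one such singularity and no transposition. Both keep the marked degree and the underlying component. So it is enough to treat classes in which no unmarked singularity is removable. If $g=1$, we take $(2,1)$. There remains the case in which $g\geq2$ and the marked singularity is the only removable one.

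Suppose that some unmarked singularity lies in none of the chosen pairs. We apply the first case to the class without removable singularities that has the same underlying component and in which this singularity is marked. Then we apply $\opL$.

Suppose instead that all unmarked singularities are paired. Let $\Gamma$ consist of a path of length two from $p$ to $q$ and one cycle for each pair. Every self-inverse with this diagram is irreducible, as noted in Section \ref{sec.hyp}. Since $f=0$, Theorem \ref{thm.product} gives $A(\Gamma)>0$ and $|B(\Gamma)|\leq2^{1-g}A(\Gamma)$. So both parities occur when the degrees are even, and we are done unless $\sigma=(0,g-1,g-1)$. In that case $A(\Gamma)=2^{g-1}(g-1)!$, and exactly $H_{g+1}(\sigma)=g$ of these permutations are hyperelliptic. This settles the hyperelliptic class. For $g=3$ the other class is odd, and it contains every odd permutation just found. For $g\geq4$ there are at least $(2^{g-2}-\frac12)(g-1)!>g$ permutations, of either parity if the degrees are even. So one of them lies in $\RC$. \qed

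\section{Self-Inverses in Large Genus}\label{chap.growth}

All implied constants in this section are absolute.

\begin{thm}\label{thm.growth}
Let $\RC$ be a non-hyperelliptic Rauzy Class of genus $g$ and signature $\sigma$, without removable singularities. Let $\kappa=\frac12$ if all degrees are even, and $\kappa=1$ otherwise. Then for $g\leq t\leq g+\nu$,
$$N_t(\RC)=\kappa\,W_t(\sigma)\,\big(1+O(1/g)\big),$$
where $W_t(\sigma)$ is given by \eqref{eq.W}.
\end{thm}

\begin{corollary}\label{cor.least}
The minimum of $N(\RC)$ over all non-hyperelliptic Rauzy Classes of genus $g\geq3$ is $2^{g-2}(g-1)!\,(1+O(1/g))$.
\end{corollary}

\subsection{Reducible Self-Inverses}

\begin{lem}\label{lem.reducible}
If all degrees of $\Gamma$ are positive, then $A(\Gamma)-A^0(\Gamma)=O(A(\Gamma)/t)$.
\end{lem}

\begin{proof}
Put $\lambda(t,f)=2^{t-1}(t-1)!f!$. By Lemma \ref{lem.sums}, any diagram with $t\geq1$ has at most $\lambda(t,f)$ linear maps, and $\Gamma$ has exactly that many. We bound the fraction of the linear maps of $\Gamma$ that give a reducible permutation $\pi_1\oplus\pi_2$.

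Let $\pi_i$ have $t_i$ transpositions and $f_i$ fixed letters. Neither root is isolated, so $t_1,t_2\geq1$. By the symmetry that exchanges $(p,a)$ with $(q,b)$, it is enough to treat $t_1\leq t/2$. The diagram of $\pi_1$ occupies a subset $X_1\subset X$, which meets the diagram of $\pi_2$ in one vertex $y$. The pair $(X_1,y)$ determines both diagrams. So the maps that give a fixed pair form a fraction at most
\begin{equation}\label{eq.fraction}
\frac{\lambda(t_1,f_1)\lambda(t_2,f_2)}{\lambda(t,f)}=\frac t{2t_1t_2}\binom t{t_1}^{-1}\binom f{f_1}^{-1}\leq\binom t{t_1}^{-1}\binom f{f_1}^{-1}.
\end{equation}

We now count the pairs. The diagram on $X_1$ has $f_1+1$ paths. One of them runs from $y$ to an end of a path of $\Gamma$. The others are whole paths of $\Gamma$, so they have positive length and $f_1\leq2t_1$. These $f_1+1$ paths lie in distinct paths of $\Gamma$, one of which is that of $p$. We choose those paths, then the one that is cut at $y$, and then the end and the length of the piece in $X_1$. This can be done in at most $\binom f{f_1}\cdot(f_1+1)\cdot2(2t_1+1)$ ways.

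Every cycle of $\Gamma$ has at least two $a$-edges. So $\Gamma$ has at most $t/2$ cycles, and $X_1$ contains at most $t_1/2$ of them. If $t_1=1$, it contains none. In general $\binom{\lfloor t/2\rfloor}i^2\leq\binom t{2i}\leq\binom t{t_1}$ for $2i\leq t_1$, so the cycles can be chosen in at most $t_1\binom t{t_1}^{1/2}$ ways. Summing \eqref{eq.fraction} over all pairs, we find that the fraction is
$$O\Big(\frac1t+\sum_{2\leq k\leq t/2}k^4\binom tk^{-1/2}\Big).$$
Each term with $k<12$ is $O(1/t)$, and each of the others is $O(1/t^2)$.
\end{proof}

\subsection{Proof of the Asymptotic Formulas}

First note that
\begin{equation}\label{eq.Wg}
W_g(\sigma)=2^{g-1}(g-1)!\ \frac{s!}{\prod_kn_k!}\ \omega(m)\ \geq\ 2^{g-1}(g-1)!,
\end{equation}
because $\sum n_k=s-1$ and $\omega(m)\geq1/(m+1)\geq1/s$. Equality holds for $\sigma=(2g-2)$.

\begin{proof}[Proof of Theorem \ref{thm.growth}]
Every $\Gamma\in\DD_t(\sigma)$ has $\mu=f!$. So the sum of the $A(\Gamma)$ is $W_t(\sigma)$, by Theorem \ref{thm.product} and Lemma \ref{lem.mass}. Since $\mu'\leq2\mu$ and $\Delta\leq2^{j+1}$, we have $|B(\Gamma)|\leq2^{2-g}A(\Gamma)$. Also $|B^0-B|\leq A-A^0$, as $B-B^0$ is a sum of signs over the reducible permutations. As $t\geq g$, Lemma \ref{lem.reducible} gives
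$$A^0(\Gamma)=A(\Gamma)\,(1+O(1/g)),\qquad B^0(\Gamma)=O(A(\Gamma)/g).$$
We substitute these in Theorem \ref{thm.main}. The term $H_t(\sigma)$ vanishes unless $t=g$. It is then at most $1$, which is negligible by \eqref{eq.Wg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.least}]
For classes without removable singularities, the lower bound follows from Theorem \ref{thm.growth} and \eqref{eq.Wg}. Any other class of genus $g$ contains the image, under a composition of the injections $\opL$ and $\opR$, of the self-inverses of a class that has the same underlying component and no removable singularities. So the lower bound holds for it too. The class of $\HH^{odd}(2g-2)$ has $\nu=0$ and $\kappa=\frac12$, and gives the matching upper bound.
\end{proof}

\end{document}
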